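\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the removable matching theorem\\ for $2$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a matching in a $2$-connected graph \emph{removable} if deleting
its edges leaves the graph $2$-connected.
Hwang and Kim showed that minimum degree at least $d\ge4$ and order at
least $2d$ force a $2$-connected graph to have a removable matching
with $d$ edges.
We give a short, self-contained proof, which yields the size
$\min\{\delta,\lfloor n/2\rfloor\}$ for every order $n$ and minimum
degree $\delta\ge4$.
The proof enlarges a removable matching by local exchanges and needs
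only elementary facts about blocks.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

We consider only finite simple graphs.
The vertex set, edge set, and minimum degree of a graph $G$ are
denoted by $V(G)$, $E(G)$, and $\delta(G)$.
An edge or a set of edges of a $k$-connected graph is
\emph{$k$-removable} if the graph stays $k$-connected after its
deletion. We shorten \emph{$2$-removable} to \emph{removable}.

By a theorem of Halin~\cite{halin}, a $k$-connected graph $G$ with
$\delta(G)>k$ has a $k$-removable edge.
Li, Zhou, Fujita, and Mao~\cite{lzfm} began the study of
$k$-removable matchings. For $d>k$, they asked for the largest size
$f(k,d)$ of a $k$-removable matching that is guaranteed in all
$k$-connected graphs of order at least $2d$ and minimum degree at
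least $d$. The graph $K_{d,d}$ shows that $f(k,d)\le d$.
Chu, Kim, and Park~\cite{ckp} obtained $f(k,d)\ge d-k$ when
$d\ge2k+1$, and Chu~\cite{chu} obtained
$f(k,d)\ge\lceil(d+1)/2\rceil$ when $(k,d)\ne(1,2)$.
For related results on edge-connectivity and on cubic graphs,
see~\cite{cj} and~\cite{cf}.

For $k=2$, it was shown in~\cite{lzfm} that $f(2,3)=2$.
Hwang and Kim settled all remaining values by proving that
$f(2,d)=d$ for $d\ge4$.

\begin{theorem}[Hwang and Kim~\cite{hk}]\label{thm:main}
If $d\ge4$ is an integer and $G$ is a $2$-connected graph with
$\delta(G)\ge d$ and $|V(G)|\ge2d$, then some matching of $G$ with
$d$ edges is removable.
\end{theorem}

Their proof is an induction by edge contraction.
It treats graphs of order $2d$ separately by constructing Hamiltonian
cycles. When contraction lowers the minimum degree, it applies a
theorem of Chu~\cite{chu} on removable edges outside a prescribed set,
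which in turn rests on Mader's theorem on cycles of non-removable
edges~\cite{mader}.

We give a direct proof that needs none of these steps.
It establishes the following form of the theorem, which is the case
$k=2$ of~\cite[Conjecture~6.3]{lzfm}.

\begin{theorem}\label{thm:all}
If $G$ is $2$-connected and $\delta(G)\ge4$, then a maximum removable
matching $M$ of $G$ satisfies
\[
|M|\ge\min\left\{\delta(G),
\left\lfloor\frac{|V(G)|}{2}\right\rfloor\right\}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking any $d$ edges of $M$.
Theorem~\ref{thm:all} is also due to Hwang and
Kim~\cite[Corollary~1.4]{hk}, who derive it from
Theorem~\ref{thm:main} and a second theorem, on graphs of minimum
degree at least~$3$. We neither use nor reprove that second theorem.

Our outline comes from~\cite{ckp} and is also used in~\cite{chu,cj}:
take a maximum removable matching $M$, exchange one of its edges so
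that some edge has both ends uncovered, and then enlarge $M$.
In~\cite{ckp}, a minimal side of a separation is used to show that one
of the uncovered edges can simply be added to $M$.
This can fail at the sharp bound.
The new step is to take \emph{two} minimal sides at once.
One of them is then so small that we can read off an augmenting path
of length three that preserves removability.

Section~\ref{sec:prelim} fixes notation and proves an exchange lemma.
Section~\ref{sec:lobes} finds the two sides, which we call
\emph{lobes}.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:all},
and Section~\ref{sec:remarks} closes with two remarks and a question.

%=======================================================================
\section{Preliminaries and an exchange lemma}\label{sec:prelim}
%=======================================================================

We write $N_G(v)$ for the set of neighbors of $v$ in $G$, and we use
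$+$ and $-$ for adding and deleting edges or vertices.
Given a matching $M$, let $V(M)$ denote the set of vertices it covers.
A vertex outside $V(M)$ is \emph{exposed} by $M$, and so is an edge
with both ends outside $V(M)$.
Adding edges preserves $2$-connectivity, so all subsets of a removable
matching, including the empty one, are removable.

A \emph{leaf block} of a connected graph is a block that contains
just one cut-vertex of the graph.
We rely on the following textbook facts~\cite{diestel}.
\begin{itemize}
\item In a $2$-connected graph, any two edges lie on a common cycle.
In particular, deleting one edge leaves the graph connected.
\item Each edge and each cycle of a graph lies in exactly one block.
\item A connected graph with a cut-vertex has at least two leaf
blocks, each of which is $2$-connected or a copy of $K_2$.
\end{itemize}

Removability will always be verified by the next observation, which
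says that chords of cycles are removable.
It goes back to Dirac~\cite{dirac} and Plummer~\cite{plummer}.

\begin{observation}\label{obs:chord}
An edge $ab$ of a $2$-connected graph $H$ is removable if $H-ab$
contains two internally disjoint paths from $a$ to $b$.
\end{observation}
\begin{proof}
Let $w\in V(H)$. If $w\in\{a,b\}$, then $(H-ab)-w=H-w$.
Otherwise one of the two paths avoids $w$, so $ab$ lies on a cycle
of $H-w$. In both cases $(H-ab)-w$ is connected.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $M$ be a removable matching of a $2$-connected graph $G$ with
$\delta(G)\ge3$. If an exposed vertex $u$ is adjacent to both ends of
an edge $xy\in M$, then $M-xy+ux$ or $M-xy+uy$ is a removable matching.
\end{lemma}
\begin{proof}
The graph $J=G-(M-xy)$ is $2$-connected, and $u$ has a neighbor
$w\notin\{x,y\}$ in $J$.
Take a shortest path $P$ in $J-u$ from $w$ to $\{x,y\}$, say ending
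at $x$. Then $uw$ followed by $P$ is a path from $u$ to $x$ that is
internally disjoint from $uyx$.
By Observation~\ref{obs:chord}, $ux$ is removable in $J$.
\end{proof}

%=======================================================================
\section{Lobes of non-removable edges}\label{sec:lobes}
%=======================================================================

Throughout this section, $H$ is a $2$-connected graph with
$\delta(H)\ge3$.
For a non-removable edge $e$ of $H$, an \emph{$e$-lobe} is a leaf
block $X$ of $H-e$. There are at least two $e$-lobes.
The \emph{root} of $X$ is the cut-vertex $c$ of $H-e$ that lies in
$X$, and the \emph{interior} of $X$ is $X^\circ=V(X)\setminus\{c\}$.
The first lemma is standard; compare~\cite{dirac,plummer}
and~\cite[Lemma~3.1]{hk}.

\begin{lemma}\label{lem:lobe}
Let $X$ be an $e$-lobe. Then $X$ is $2$-connected and $H-V(X)$ is
connected. The edge $e$ joins $X^\circ$ to $V(H)\setminus V(X)$, and
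every other edge of $H$ with an end in $X^\circ$ belongs to $X$.
\end{lemma}
\begin{proof}
As $X$ is a leaf block, it contains all edges of $H-e$ that meet
$X^\circ$. Since $\delta(H-e)\ge2$, it is not $K_2$, so it is
$2$-connected. Let $c$ be its root.
The nonempty sets $X^\circ$ and $V(H)\setminus V(X)$ partition the
vertex set of the connected graph $H-c$, and no edge other than $e$
joins them. Hence $e$ does join them, and each of them induces a
connected graph.
\end{proof}

\begin{lemma}\label{lem:two-lobes}
Let $F$ be a nonempty set of non-removable edges of $H$.
There are edges $e_1,e_2\in F$, possibly equal, an $e_1$-lobe $X_1$,
and an $e_2$-lobe $X_2$ such that
\begin{enumerate}[(i)]
\item neither lobe meets the interior of the other, and
\item neither lobe contains an edge of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $e_1,e_2\in F$ and corresponding lobes $X_1,X_2$ that are
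edge-disjoint and, subject to this, have as few edges in total as
possible. A choice exists, since two lobes of one edge are
edge-disjoint.
By Lemma~\ref{lem:lobe}, a vertex of $X_1^\circ$ meets at most one edge
outside $X_1$, whereas a vertex of $X_2$ meets at least two edges of
$X_2$. This and the symmetric statement give (i).

For (ii), suppose that $X_1$, say, contains an edge $f\in F$.
Let $c$ be the root of $X_1$, let $u$ be the end of $e_1$ in
$X_1^\circ$, and let $P$ be a path from $u$ to $c$ in $X_1-f$.
Any edge $g\ne e_1$ of $H$ outside $X_1$ lies on a cycle with $e_1$.
By Lemma~\ref{lem:lobe}, this cycle enters $X_1^\circ$ by $e_1$ and
leaves it through $c$, so it meets $X_1$ exactly in a path from $u$
to $c$. Replacing that path by $P$ gives a cycle of $H-f$ through $e_1$
and $g$. Thus a single block of $H-f$ contains all edges of $H$
outside $X_1$. Some $f$-lobe differs from this block and is therefore
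contained in $X_1-f$. Using it in place of $X_1$ contradicts
minimality.
\end{proof}

%=======================================================================
\section{Proof of Theorem~\ref{thm:all}}\label{sec:proof}
%=======================================================================

We begin with matchings that expose an edge.
The theorem will then follow from one exchange.

\begin{lemma}\label{lem:exposed}
Let $G$ be a $2$-connected graph with $\delta(G)=d\ge4$, and let $M$
be a maximum removable matching of $G$.
If $|M|<d$, then $M$ exposes no edge.
\end{lemma}
\begin{proof}
Put $H=G-M$ and $W=V(M)$, so that $\delta(H)\ge d-1\ge3$ and
$|W|\le2d-2$.
Suppose that the set $F$ of exposed edges is nonempty.
As $M$ is maximum, no edge of $F$ is removable in $H$.
Take $e_1,e_2,X_1,X_2$ from Lemma~\ref{lem:two-lobes}.
Let $c_i$ be the root of $X_i$, and let $u_i$ be the end of $e_i$ in
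$X_i^\circ$.

Exposed vertices have degree at least $d$ in $H$.
So, by Lemma~\ref{lem:lobe}, $u_i$ has at least $d-1$ neighbors in
$X_i$, and any other exposed vertex of $X_i^\circ$ has at least $d$.
All these neighbors lie in $W$, because $X_i$ has no exposed edge.
The two lobes share at most one vertex, so we may assume that
$S=W\cap V(X_1)$ has at most $d-1$ elements. It follows that
\begin{equation}\label{eq:small}
|S|=d-1,\qquad N_{X_1}(u_1)=S,\qquad V(X_1)=S\cup\{u_1,c_1\}.
\end{equation}

Suppose first that some $xy\in M$ has both ends in $S$, where
$x\ne c_1$. Then $N_G(x)\subseteq V(X_1)$.
Since $x$ has at least $d$ neighbors, \eqref{eq:small} shows that
$c_1$ is exposed and that $x$ is adjacent in $G$ to all other vertices
of $X_1$. In particular $y\ne c_1$, so the same is true of $y$.
By Lemma~\ref{lem:exchange} and symmetry, we may assume that
$M'=M-xy+c_1x$ is removable.
The edge $u_1y$ is exposed by $M'$, and its ends have $d-2\ge2$ common
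neighbors in $S\setminus\{y\}$.
By Observation~\ref{obs:chord}, $M'+u_1y$ is a larger removable
matching, a contradiction.

Hence $M$ matches $S$ into $W\setminus S$.
As $|W\setminus S|\le d-1=|S|$, every vertex of $W\setminus S$ is
matched to a vertex of $S$.
Now $u_2$ has at least $d-2\ge2$ neighbors in $X_2^\circ$, all of them
in $W\setminus S$. One of them, say $y$, is therefore matched to a
vertex $x\in S\setminus\{c_1\}$; see Figure~\ref{fig:augment}.
We show that $u_1x$ and $u_2y$ can be deleted in turn from the
$2$-connected graph $H+xy$.

There is a path from $u_1$ to $x$ in $X_1-u_1x$.
A second one, internally disjoint from the first, consists of $e_1$,
a path in the connected graph $H-V(X_1)$, and $yx$.
By Observation~\ref{obs:chord}, $H+xy-u_1x$ is $2$-connected.

Since $x$ has at least $d-1\ge3$ neighbors in $X_1$, it has one, say
$z$, other than $u_1$ and $c_1$.
By~\eqref{eq:small}, $u_1xz$ is a triangle with all its vertices in
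$X_1^\circ$. So $H-V(X_2)$ stays connected when $u_1x$ is deleted.
Thus $H+xy-u_1x$ has a path from $u_2$ to $y$ formed by $e_2$, a path
outside $X_2$, and $xy$, and it has another in $X_2-u_2y$.
By Observation~\ref{obs:chord} again, $M-xy+u_1x+u_2y$ is a larger
removable matching, a contradiction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill=black,inner sep=1.4pt},
  font=\small]
  \draw[fill=gray!12] (-2.6,0) ellipse (1.3 and 1.1);
  \draw[fill=gray!12] (2.6,0) ellipse (1.3 and 1.1);
  \draw (0,0) ellipse (1.3 and 0.6);
  \node[vtx,label=180:$c_1$] at (-1.3,0) {};
  \node[vtx,label=0:$c_2$] at (1.3,0) {};
  \node[vtx,label=200:$u_1$] (u1) at (-2.4,-0.55) {};
  \node[vtx,label=160:$x$] (x) at (-2.4,0.55) {};
  \node[vtx,label=180:$z$] (z) at (-3.2,0) {};
  \node[vtx,label=340:$u_2$] (u2) at (2.4,-0.55) {};
  \node[vtx,label=20:$y$] (y) at (2.4,0.55) {};
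  \node[vtx] (v1) at (-0.4,-0.25) {};
  \node[vtx] (v2) at (0.4,-0.25) {};
  \draw (u1)--(z)--(x);
  \draw[ultra thick] (u1)--(x) (u2)--(y);
  \draw (u1) to[bend right=30] node[below] {$e_1$} (v1);
  \draw (u2) to[bend left=30] node[below] {$e_2$} (v2);
  \draw[thick,dashed] (x) to[bend left=25] (y);
  \node at (-4.3,0) {$X_1$};
  \node at (4.3,0) {$X_2$};
\end{tikzpicture}
\caption{The dashed edge $xy\in M$ is traded for the two thick edges.
The argument also covers the cases $c_1=c_2$ and $e_1=e_2$.}
\label{fig:augment}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $d=\delta(G)$, and suppose that $|M|<d$ and that $M$ exposes two
distinct vertices $u$ and $v$.
By Lemma~\ref{lem:exposed}, no removable matching of size $|M|$ exposes
an edge. In particular, at least $2d>2|M|$ edges join $\{u,v\}$ to
$V(M)$, so at least three of them end on the same edge $xy\in M$.
By symmetry, let $ux,uy,vx\in E(G)$.

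The matching $M-xy+uy$ exposes $vx$, so it is not removable.
By Lemma~\ref{lem:exchange}, $M-xy+ux$ is removable.
It exposes $y$ and $v$, and hence covers all their neighbors.
Writing $Z=V(M)\setminus\{x,y\}$, we obtain
\[
N_G(u)\subseteq Z\cup\{x,y\},\qquad
N_G(y)\subseteq Z\cup\{x,u\},\qquad
N_G(v)\subseteq Z\cup\{x\}.
\]
Since $|Z|\le2d-4<(d-1)+(d-2)$, the vertex $v$ shares a neighbor
$a\in Z$ with $u$ and a neighbor $b\in Z$ with $y$.
Let $P$ be the path $uavby$ if $a\ne b$, and the path $uay$ if $a=b$.
The paths $P$ and $uxy$ are internally disjoint.
They lie in $G-(M-xy)$, because each of their edges has an end outside
$Z$. By Observation~\ref{obs:chord}, $M-xy+uy$ is removable after all,
a contradiction.
\end{proof}

%=======================================================================
\section{Remarks and a further question}\label{sec:remarks}
%=======================================================================

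The hypothesis $\delta(G)\ge4$ enters only through
Lemma~\ref{lem:exposed}, and it cannot be weakened~\cite{lzfm,hk}.
Indeed, three disjoint edges of a wheel include two rim edges, and
deleting these makes the center a cut-vertex.

The proof uses the maximality of $M$ only to exclude the particular
larger matchings that it constructs.
It therefore shows that, when $\delta(G)\ge4$, \emph{any} removable
matching smaller than the bound of Theorem~\ref{thm:all} can be turned
into a larger one by adding edges and discarding at most two of its
own. At most one is discarded to expose an edge, and at most one more
in Lemma~\ref{lem:exposed}.

To our knowledge, \cite[Conjecture~6.3]{lzfm}, which predicts the same
bound for $k$-removable matchings when $\delta(G)\ge k+2$, is open for
$k\ge3$. Can a $k$-removable matching below that bound always be
enlarged while discarding a number of edges that depends only on $k$?

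\begin{thebibliography}{99}

\bibitem{chu}
H.~Chu.
A sharp extension of Halin's removable-edge theorem to matchings.
arXiv:2608.09394, 2026.

\bibitem{cf}
H.~Chu and S.~Fujita.
Removable matchings in cubic graphs.
arXiv:2612.16664, 2026.

\bibitem{ckp}
H.~Chu, R.~Kim, and B.~Park.
Minimum degree conditions for removable matchings in $k$-connected
graphs.
arXiv:2607.17533, 2026.

\bibitem{cj}
A.~D.~W. Clay and T.~Jord\'an.
Removable trees and matchings in $k$-connected and $k$-edge-connected
graphs.
arXiv:2608.03643, 2026.

\bibitem{diestel}
R.~Diestel.
\emph{Graph Theory}, volume 173 of \emph{Graduate Texts in
Mathematics}. Springer, Berlin, sixth edition, 2025.

\bibitem{dirac}
G.~A. Dirac.
Minimally $2$-connected graphs.
\emph{J. Reine Angew. Math.}, 228:204--216, 1967.

\bibitem{halin}
R.~Halin.
A theorem on $n$-connected graphs.
\emph{J. Combinatorial Theory}, 7:150--154, 1969.

\bibitem{hk}
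J.~Hwang and R.~Kim.
Removable matchings in $2$-connected graphs.
arXiv:2609.06918, 2026.

\bibitem{lzfm}
H.~Li, M.~Zhou, S.~Fujita, and Y.~Mao.
From Halin's edge removability to matching removability in
$k$-connected graphs.
arXiv:2605.24035, 2026.

\bibitem{mader}
W.~Mader.
Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen.
\emph{Arch. Math. (Basel)}, 23:219--224, 1972.

\bibitem{plummer}
M.~D. Plummer.
On minimal blocks.
\emph{Trans. Amer. Math. Soc.}, 134:85--94, 1968.

\end{thebibliography}

\end{document}
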